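\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\inv}{^{-1}}

\title[Crepancy near the critical locus]{Irregular Hodge numbers and birational maps that are crepant near the critical locus}
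\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qin proved that crepant birational Landau--Ginzburg models with non-degenerate potentials have the same irregular Hodge numbers. We show that crepancy is needed only on the critical hulls, that is, at the points joined to a critical point by a chain of contracted curves. Under this local condition the exponential mixed Hodge structures are isomorphic. If it holds for only one of the two potentials, one structure is a direct summand of the other. A version holds for arbitrary potentials, once critical points at infinity are counted. In the direct summand statement, the hull can be replaced by the critical locus in dimension at most three, and in no higher dimension. As an application, birational models that are minimal along the rational curves connected to their critical points have the same irregular Hodge numbers.
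\end{abstract}
\maketitle

\section{Introduction}
Smooth projective varieties that are $K$-equivalent have the same Hodge numbers. This goes back to Batyrev \cite{Bat} and Kontsevich \cite{Kon}; see also Denef--Loeser \cite{DL}, Wang \cite{Wan} and Ito \cite{Ito}. The hypothesis is global: blowing up any point of a variety of dimension at least two changes its Hodge numbers.

A Landau--Ginzburg model is a smooth quasi-projective variety $U$ with a regular function $f$. Its twisted de Rham cohomology $\rH^k_{\dR}(U,f)=\mathbb H^k(U,(\Omega_U^\bullet,\mathrm d+\mathrm df))$ carries the irregular Hodge filtration \cite{Yu,ESY}. The graded dimensions $h^\alpha(U,f,k)$, for $\alpha\in\Q$, are the \emph{irregular Hodge numbers}, which replace Hodge numbers in mirror symmetry for Fano varieties \cite{KKP}. They are invariants of a finer object, the exponential mixed Hodge structure $\rH^k(U,f)$ of Kontsevich and Soibelman \cite{KS}.

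Qin \cite[Thm.~1.1]{Qin} extended the Batyrev--Kontsevich theorem to this setting: crepant pairs with non-degenerate functions have the same irregular Hodge numbers. Qin and Zhang \cite{QZ} proved deformation invariance. For toric data, orbifold irregular Hodge numbers are studied by Harder and Lee \cite{HL}, and their independence of a crepant subdivision by H.~Wang \cite{HW}.

The birational results above assume crepancy everywhere. On the other hand, for proper $f$ the dimension of $\rH^k_{\dR}(U,f)$ is determined by the vanishing cycles \cite{Sab99}, which live on the critical locus $\Crit(f)$. The irregular Hodge numbers are not determined by these analytic local data; see Example~\ref{exe:etale}. We show that they are nevertheless local for the Zariski topology, and that Qin's theorem can be localized as well.

\subsection{Main results}\label{sec:main}
Let $(X,D_X,f)$ and $(Y,D_Y,g)$ be pairs with non-degenerate functions (Definition~\ref{defn:nd}) of dimension $n\geq1$. Put $U=X\setminus|D_X|$ and $V=Y\setminus|D_Y|$. We call a birational map $\mu\colon X\dashrightarrow Y$ \emph{compatible} if $f=g\circ\mu$. Resolve it by birational morphisms $\varphi\colon Z\to X$ and $\psi\colon Z\to Y$, with $Z$ smooth and projective, so that $F=f\circ\varphi=g\circ\psi$ is a morphism to $\PP^1$. Define canonical divisors by a single rational $n$-form, and set
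$$\Delta=\varphi^*(K_X+D_X)-\psi^*(K_Y+D_Y).$$
The hypothesis of Qin's theorem is $\Delta=0$. We say that $\mu$ is \emph{crepant along} a subset $S\subset Z$ if $S\cap|\Delta|=\varnothing$.

A \emph{contracted chain} is a connected projective curve in a fibre of $F$, each of whose components is contracted by $\varphi$ or by $\psi$. The \emph{critical hull} $S_f\subset Z$ consists of $\varphi\inv(\Crit(f))$ and all contracted chains meeting it. We define $S_g$ in the same way from $\psi\inv(\Crit(g))$.

\begin{thm}\label{thm:main}
Let $\mu$ be a compatible birational map between pairs with non-degenerate functions. Assume that $\mu$ is crepant along $S_f$.
\begin{enumerate}
\item For every $k$, the exponential mixed Hodge structure $\rH^k(U,f)$ is a direct summand of $\rH^k(V,g)$. In particular, $h^\alpha(U,f,k)\leq h^\alpha(V,g,k)$ for all $\alpha$.
\item If $\mu$ is also crepant along $S_g$, then $\rH^k(U,f)\simeq\rH^k(V,g)$ for every $k$, and the two models have the same irregular Hodge numbers.
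\item If $g$ has isolated critical points, with Milnor numbers $m_y$, then
$$\sum_k\bigl(\dim\rH^k_{\dR}(V,g)-\dim\rH^k_{\dR}(U,f)\bigr)=\sum_{y\in\Crit(g)\setminus\psi(S_f)}m_y.$$
In this case the irregular Hodge numbers agree if and only if $\mu$ is crepant along $S_g$.
\end{enumerate}
\end{thm}

The case $\Delta=0$ of (2) gives Qin's theorem. The hulls lie over the finitely many critical values, and $\mu$ is unrestricted away from them. For instance, the general fibres of $f$ and $g$ need not be crepant; see Example~\ref{exe:section}.

It is natural to ask whether the chains are needed in (1). We determine exactly the degrees in which they are.

\begin{thm}\label{thm:sharp}
Let $0\leq k\leq 2n$.
\begin{enumerate}
\item Suppose that $k\leq3$ or $k\geq 2n-3$. If $\mu$ is crepant along $\varphi\inv(\Crit(f))$, then $\rH^k(U,f)$ is a direct summand of $\rH^k(V,g)$.
\item Suppose that $4\leq k\leq 2n-4$. Then there is a compatible birational map between $n$-dimensional pairs with non-degenerate functions which is crepant along $\varphi\inv(\Crit(f))$ and satisfies $\dim\rH^k_{\dR}(U,f)>\dim\rH^k_{\dR}(V,g)$.
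\end{enumerate}
\end{thm}

Our main application imposes no crepancy condition on the map. Call $(X,D_X,f)$ \emph{critically minimal} if $(K_X+D_X)\cdot C\geq0$ for each component $C$ of each connected union of rational curves that meets $\Crit(f)$ and lies in the closure of a fibre of $f$. Log Calabi--Yau pairs, treated in \cite{Qin}, are a special case.

\begin{thm}\label{thm:minimal}
If two critically minimal pairs with non-degenerate functions are related by a compatible birational map, then $\rH^k(U,f)\simeq\rH^k(V,g)$ for all $k$.
\end{thm}

\begin{rmk}
By Theorem~\ref{thm:sharp}(1), crepancy over the two critical loci alone implies equality of the irregular Hodge numbers when $n\leq3$. We do not know whether this two-sided statement holds for $n\geq4$; our counterexamples are one-sided. Nor do we claim that the equality of classes in the Grothendieck ring, proved in \cite{Qin} for $\Delta=0$, persists under our hypotheses.
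\end{rmk}

\subsection{Outline of the proof}
The argument applies to arbitrary Landau--Ginzburg models. Embed $U$ in a variety $\bar U$ projective over $\A^1$. Let $\Sigma(f)\subset\bar U$ be the support of the vanishing cycles of the direct image of $\Q_U$, so that $\Sigma(f)$ includes the critical points at infinity. In the terminology of Definition~\ref{defn:resolution}, we prove the following.

\begin{thm}\label{thm:general}
Let $(U,f)$ and $(V,g)$ be Landau--Ginzburg models, and let $\bar U\xleftarrow{\varphi}Z\xrightarrow{\psi}\bar V$ be a common resolution of relative compactifications. Suppose that it is crepant at every point of a saturated subset $S\supset\varphi\inv(\Sigma(f))$. Then $\rH^k(U,f)$ is a subquotient of $\rH^k(V,g)$ for every $k$. If moreover $S\supset\psi\inv(\Sigma(g))$, the two are isomorphic. The same holds with compact supports.
\end{thm}

\noindent\textit{Step 1.}
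To any subset $S$ we attach the image of compactly supported cohomology in ordinary cohomology, both taken on a small enough Zariski neighbourhood of $S$. If $S$ contains the support of the vanishing cycles, this image recovers the whole exponential mixed Hodge structure; see Proposition~\ref{prop:phase}.

\medskip
\noindent\textit{Step 2.}
The construction is not additive for open-closed decompositions, so it is not a motivic measure. It does respect direct sums and proper direct images. We therefore turn the change of variables formula into an isomorphism between direct sums of complexes (Proposition~\ref{prop:cov}). After we localize at a saturated set, the divisors missing that set disappear from the formula. The Krull--Schmidt theorem then finishes the proof.

\medskip
Step 1 rests on the fact that a perverse sheaf on $\A^1$ without vanishing cycles is constant, which Katz \cite{Kat} and Sabbah \cite{Sab06} use in their work on tame functions. Grothendieck groups with only direct sum relations, and invariants additive for such sums, are a known way to refine the Batyrev--Kontsevich theorem; compare \cite{GS,AK,SS}.

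\subsection{Organization}
Section~\ref{sec:hulls} introduces the local form of crepancy and gives examples. Section~\ref{sec:recollections} collects the input from Hodge theory and motivic integration. Section~\ref{sec:proof} contains the proofs of the four theorems and the applications.

\section{Local crepant equivalences}\label{sec:hulls}
We work over $\C$. Subsets of varieties are sets of closed points, and open means Zariski open. Landau--Ginzburg models are connected.

\subsection{Non-degenerate functions}
We use the notion of Katz and Mochizuki in the form given in \cite{Qin,QZ}.

\begin{defn}\label{defn:nd}
A \emph{pair with a non-degenerate function} is a triple $(X,D,f)$ as follows. The variety $X$ is smooth, connected and projective. The divisor $D=\operatorname{div}(s_\infty)$ is effective with simple normal crossing support, and $f=s_0/s_\infty$ for a section $s_0$ of $\cO_X(D)$ whose zero locus is transversal to $D$. That is, near every common zero of $s_0$ and $s_\infty$ there are coordinates $(x_1,\dots,x_r,y,z_1,\dots,z_{n-r-1})$ and a trivialization in which $s_0=y$ and $s_\infty=x^m:=x_1^{m_1}\cdots x_r^{m_r}$.
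\end{defn}

The \emph{proper model} of such a pair is
$$\tilde U=\{(p,t)\in X\times\A^1\mid s_0(p)=ts_\infty(p)\},$$
with the projective morphism $\tilde f=t$ and the projection $\pi\colon\tilde U\to X$.

\begin{lem}\label{lem:proper}
The variety $\tilde U$ is smooth. It contains $U=X\setminus|D|$ as a dense open subset, with complement $\{s_0=s_\infty=0\}\times\A^1$. Moreover, $\Crit(\tilde f)=\Crit(f)$ and $K_{\tilde U}=\pi^*(K_X+D)$.
\end{lem}
\begin{proof}
Over $U$, the variety $\tilde U$ is the graph of $f$. Its other points lie over common zeros of $s_0$ and $s_\infty$. There it has equation $y=tx^m$, so $(x,t,z)$ are coordinates on it, and $\pi^*(\mathrm dx\wedge\mathrm dy\wedge\mathrm dz)=x^m\,\mathrm dx\wedge\mathrm dt\wedge\mathrm dz$. All the assertions follow.
\end{proof}

\subsection{Saturated subsets}
A \emph{relative compactification} of a Landau--Ginzburg model $(U,f)$ is a dense open embedding $j\colon U\to\bar U$ such that $f$ extends to a projective morphism $f\colon\bar U\to\A^1$. For a constructible complex $M$ on $\bar U$, put
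$$\Sigma(M)=\bigcup_{c\in\C}\operatorname{Supp}\phi_{f-c}M.$$
Here supports are closed, and the vanishing cycle functor $\phi$ is shifted so as to preserve perverse sheaves. We set $\Sigma(f)=\Sigma(j_*\Q_U)$, where $j_*$ is the derived functor. By Verdier duality, $\Sigma(f)=\Sigma(j_!\Q_U)$. If $U=\bar U$, then $\Sigma(f)\subset\Crit(f)$.

\begin{defn}\label{defn:resolution}
Let $\bar U$ and $\bar V$ be relative compactifications of $(U,f)$ and $(V,g)$. A \emph{common resolution} is a smooth variety $Z$ with projective birational morphisms $\varphi\colon Z\to\bar U$ and $\psi\colon Z\to\bar V$ such that $f\circ\varphi=g\circ\psi$.

It is \emph{crepant at} $z\in Z$ if $z$ has an open neighbourhood $O$ such that $O\cap\varphi\inv(U)=O\cap\psi\inv(V)$, and the relative canonical divisors $K_{Z/U}$ and $K_{Z/V}$ agree on this set.

A subset $S\subset Z$ is \emph{saturated} if $S=\varphi\inv(\varphi(S))=\psi\inv(\psi(S))$.
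\end{defn}

A saturated subset need not be constructible. Both saturation and crepancy pass to inverse images on a higher common resolution.

\begin{lem}\label{lem:translate}
In the setting of Section~\ref{sec:main}, the variety $Z^\circ=F\inv(\A^1)$, with the maps $(\varphi,F)$ and $(\psi,F)$, is a common resolution of $\tilde U$ and $\tilde V$. It is crepant exactly outside $|\Delta|$, and $S_f$ is the smallest saturated subset containing $\varphi\inv(\Crit(f))$.
\end{lem}
\begin{proof}
The proper models are the closures of the graphs of $f$ and $g$, which gives the first assertion. Lemma~\ref{lem:proper} gives $\Delta|_{Z^\circ}=K_{Z^\circ/\tilde V}-K_{Z^\circ/\tilde U}$. By Zariski's main theorem, the fibres of the two maps are connected and projective. Thus two distinct points in a fibre are joined by a connected curve in that fibre, and the last assertion follows.
\end{proof}

In particular, crepancy along $S_f$ does not depend on the choice of $Z$. If $\Delta$ is only assumed numerically trivial, the negativity lemma \cite[Lem.~3.39]{KM}, applied over $\tilde U$ and over $\tilde V$, gives $\Delta|_{Z^\circ}=0$. So Theorem~\ref{thm:main}(2) covers that case too.

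\begin{exe}\label{exe:section}
Suppose that $n\geq3$ and that $f$ extends to a morphism $X\to\PP^1$ with a section. Let $Y$ be obtained by blowing up the section and then making the fibre at infinity simple normal crossing. Neither $f$ nor $g$ has a critical point on or over the section, so $Y\to X$ is crepant along both hulls. However, the general fibres have different second Betti numbers, so they are not $K$-equivalent. Hence no compatible birational map between the two pairs has $\Delta=0$.
\end{exe}

\begin{exe}\label{exe:etale}
The functions $x^3-3x$ on $\A^1$ and $x+x\inv$ on $\mathbb G_m$ are non-degenerate. Each has two Morse critical points, with values $\pm2$. They are therefore isomorphic on analytic neighbourhoods of their critical loci. The irregular Hodge filtration jumps at $\frac13,\frac23$ for the first function and at $0,1$ for the second. So the birational map in our theorems cannot be replaced by an analytic or \'etale local isomorphism.
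\end{exe}

\section{Recollections on Hodge modules and motivic integration}\label{sec:recollections}

\subsection{Exponential mixed Hodge structures}
We use Saito's categories $\MHM(T)$ of algebraic mixed Hodge modules \cite{Sai}, whose objects have finite length. All functors are derived, and $\cH^k$ denotes cohomology in $\MHM(T)$, which lifts perverse cohomology. The constant object $\Q_T$ is not shifted.

If $T'$ is smooth and $p\colon T'\to T$ is projective, then $p_*\Q_{T'}$ is pure of weight $0$. A pure complex $M$ of weight $0$ is isomorphic to $\bigoplus_k\cH^k(M)[-k]$, and $\cH^k(M)$ is semisimple of weight $k$. Such a complex is therefore determined up to isomorphism by its class in $K_0(\MHM(T))$.

The category of exponential mixed Hodge structures is the essential image of an exact projector $\Pi$ of $\MHM(\A^1)$; see \cite{KS} and \cite[Appx.]{FSY}. One sets
$$\rH^k(U,f)=\Pi\cH^kf_*\Q_U,\qquad \rH^k_c(U,f)=\Pi\cH^kf_!\Q_U.$$
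Every object has a de Rham fibre with an irregular Hodge filtration. For $\rH^k(U,f)$, this is $\rH^k_{\dR}(U,f)$ with its irregular Hodge filtration \cite{ESY}. We need three facts.
\begin{enumerate}
\item[(E1)] The functor $\Pi$ kills every module whose underlying perverse sheaf is constant.
\item[(E2)] Irregular Hodge numbers are additive in short exact sequences. For example, \cite[\S3]{QZ} identifies them with Hodge numbers of nearby cycles at infinity.
\item[(E3)] If $f$ is projective, then $\dim\rH^k_{\dR}(U,f)=\sum_c\dim\mathbb H^k(f\inv(c),\phi_{f-c}\Q_U)$; see \cite{Sab99}.
\end{enumerate}

\begin{lem}\label{lem:same}
For a pair with a non-degenerate function, $\rH^k(U,f)\simeq\rH^k(\tilde U,\tilde f)$.
\end{lem}
\begin{proof}
Let $i\colon T\to\tilde U$ be the inclusion of the complement of $U$. By Lemma~\ref{lem:proper}, $\tilde f_*i_*\Q_T$ has constant cohomology modules. Since $\tilde U$ is smooth and $\tilde f$ is proper, duality gives the same for $\tilde f_*i_*i^!\Q_{\tilde U}$. Now apply (E1) to the localization sequence.
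\end{proof}

\subsection{Change of variables}
For $a\geq1$, put $[a]=1+q+\dots+q^{a-1}$. For a polynomial $P=\sum p_iq^i$ with non-negative integer coefficients, write $P\cdot M=\bigoplus_iM(-i)[-2i]^{\oplus p_i}$.

Let $\varphi\colon Z\to U$ be a projective birational morphism of smooth varieties. Suppose that $K_{Z/U}=\sum_{i=1}^r(a_i-1)E_i$, where $a_i\geq1$ and the $E_i$ are smooth, possibly empty, divisors crossing normally. For $I\subset\{1,\dots,r\}$, set
$$E_I=\bigcap_{i\in I}E_i,\qquad E_I^\circ=E_I\setminus\bigcup_{i\notin I}E_i,\qquad P_I=\prod_{i\in I}([a_i]-1)\prod_{i\notin I}[a_i],$$
with $E_\varnothing=Z$. The change of variables formula of Kontsevich and Denef--Loeser \cite{DL} holds relative to $U$; see \cite{Loo,dFLNU}. It gives
\begin{equation}\label{eq:cov}
[U]=\sum_I[E_I^\circ]\prod_{i\in I}\frac{\LL-1}{\LL^{a_i}-1}
\end{equation}
in the dimensional completion of $K_0(\mathrm{Var}_U)[\LL\inv]$.

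\begin{prop}\label{prop:cov}
In $D^b\MHM(U)$ there is an isomorphism
$$P_\varnothing\cdot\Q_U\ \oplus\bigoplus_{|I|\ \mathrm{odd}}P_I\cdot\varphi_*\Q_{E_I}\ \simeq\bigoplus_{|I|\ \mathrm{even}}P_I\cdot\varphi_*\Q_{E_I}.$$
\end{prop}
\begin{proof}
Since $[E_I]=\sum_{J\supset I}[E_J^\circ]$, formula \eqref{eq:cov} says that
$$\delta=P_\varnothing(\LL)[U]-\sum_I(-1)^{|I|}P_I(\LL)[E_I]$$
vanishes in the completion. So for every $m$, it is an integral combination of classes $[T]\LL^{-i}$ with $\dim T-i\leq-m$.

Consider the homomorphism $[h\colon T\to U]\LL^{-i}\mapsto[h_!\Q_T(i)]$ with values in $K_0(\MHM(U))$. The module $\cH^jh_!\Q_T$ has weights at most $j$ and vanishes for $j>2\dim T$. Thus the image of $\delta$ involves only simple modules of weight at most $-2m$. As $m$ is arbitrary, the image is zero. The two sides of the asserted isomorphism therefore have the same class, and both are pure of weight $0$.
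\end{proof}

\section{Invariance of irregular Hodge numbers}\label{sec:proof}

\subsection{Cohomology near a subset}
Let $f\colon T\to\A^1$ be proper and let $M\in D^b\MHM(T)$. An open embedding $\iota\colon O\to T$ gives maps
$$\cH^kf_*\iota_!\iota^*M\longrightarrow\cH^kf_*M\longrightarrow\cH^kf_*\iota_*\iota^*M.$$
Let $I_O$ be the image of the first map and $N_O$ the kernel of the second. Then
\begin{equation}\label{eq:image}
I_O/(I_O\cap N_O)\simeq\im\bigl(\cH^k(f|_O)_!M|_O\to\cH^k(f|_O)_*M|_O\bigr).
\end{equation}

Let $S\subset T$ be any subset. As an open neighbourhood $O$ of $S$ shrinks, $I_O$ decreases and $N_O$ increases. Since $\cH^kf_*M$ has finite length, both become constant.

\begin{defn}
We denote by $\cH^k(S;M)$ the module \eqref{eq:image} for all sufficiently small open sets $O\supset S$. It is a subquotient of $\cH^kf_*M$.
\end{defn}

\begin{lem}\label{lem:formal}\leavevmode
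\begin{enumerate}
\item The formation of $\cH^\bullet(S;M)$ commutes with direct sums, shifts and Tate twists. It depends only on the restriction of $M$ to any open neighbourhood of $S$.
\item If $p\colon T'\to T$ is proper, then $\cH^k(S;p_*M')\simeq\cH^k(p\inv(S);M')$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{eq:image}. For (2), the equality $p_!=p_*$ identifies \eqref{eq:image} for $(O,p_*M')$ with \eqref{eq:image} for $(p\inv(O),M')$. Every open set $O'\supset p\inv(S)$ contains $p\inv(O)$ for the open neighbourhood $O=T\setminus p(T'\setminus O')$ of $S$. So the stable values agree.
\end{proof}

\begin{prop}\label{prop:phase}
If an open set $O$ contains $\Sigma(M)$, then $N_O$ and $(\cH^kf_*M)/I_O$ are constant. Consequently, $\Pi\cH^k(S;M)\simeq\Pi\cH^kf_*M$ whenever $S\supset\Sigma(M)$.
\end{prop}
\begin{proof}
Let $i$ be the inclusion of $T\setminus O$. By the localization sequences, the two modules are isomorphic to the images of
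$$\cH^kf_*i_*i^!M\to\cH^kf_*M\qquad\text{and}\qquad\cH^kf_*M\to\cH^kf_*i_*i^*M.$$
Pass to the underlying perverse sheaves and apply $\phi_{t-c}$, where $t$ is the coordinate of $\A^1$. Vanishing cycles commute with proper direct images, so the resulting maps are induced by
$$\phi_{f-c}\,i_*i^!M\to\phi_{f-c}M\qquad\text{and}\qquad\phi_{f-c}M\to\phi_{f-c}\,i_*i^*M.$$
In both cases the source and the target have disjoint closed supports. Both morphisms are therefore zero.

Since $\phi_{t-c}$ is exact, the two images have no vanishing cycles at any $c$. They are thus shifted local systems on $\C$, hence constant. The last assertion follows from (E1) and the exactness of $\Pi$.
\end{proof}

The definition of $\cH^k(S;M)$ and Lemma~\ref{lem:formal} apply equally to constructible complexes, with perverse sheaves on $\A^1$ in place of Hodge modules. We use this variant in part (2) below.

\begin{prop}\label{prop:local}
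Let $\bar U\xleftarrow{\varphi}Z\xrightarrow{\psi}\bar V$ be a common resolution which is crepant at every point of a saturated subset $S$. Write $j$ for either of the embeddings $U\to\bar U$ and $V\to\bar V$. Then, for all $k$ and $c$:
\begin{enumerate}
\item $\cH^k(\varphi(S);j_*\Q_U)\simeq\cH^k(\psi(S);j_*\Q_V)$, and likewise for $j_!$;
\item $\cH^k(\varphi(S);\phi_{f-c}\,j_*\Q_U)\simeq\cH^k(\psi(S);\phi_{g-c}\,j_*\Q_V)$ as perverse sheaves.
\end{enumerate}
\end{prop}
\begin{proof}
Put $Z_U=\varphi\inv(U)$ and $Z_V=\psi\inv(V)$. After replacing $Z$ by a higher model, there are smooth prime divisors $E_1,\dots,E_r$ on $Z$, crossing normally, such that
$$K_{Z/U}=\sum(a_i-1)E_i|_{Z_U},\qquad K_{Z/V}=\sum(b_i-1)E_i|_{Z_V}.$$
We set $a_i=1$ if $E_i$ misses $Z_U$, and $b_i=1$ if $E_i$ misses $Z_V$. Let $M_I$ and $M_I'$ be the direct images on $Z$ of $\Q_{E_I\cap Z_U}$ and $\Q_{E_I\cap Z_V}$.

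Let $G$ be the free abelian group on the isomorphism classes of indecomposable objects of $\MHM(\A^1)$. By the Krull--Schmidt theorem, every module has a class in $G$, and this class determines it up to isomorphism. The group of Laurent series $G((u))$ is a $\mathbb Z[[q]]$-module for the action $q\cdot[N]u^k=[N(-1)]u^{k+2}$. Define
$$\chi(S;M)=\sum_k[\cH^k(S;M)]\,u^k\in G((u)).$$

Apply $j_*$ to Proposition~\ref{prop:cov} for $Z_U\to U$, and then apply $\chi(\varphi(S);-)$. Since $S=\varphi\inv(\varphi(S))$, Lemma~\ref{lem:formal} gives
$$P_\varnothing\cdot\chi(\varphi(S);j_*\Q_U)=\sum_I(-1)^{|I|}P_I\cdot\chi(S;M_I).$$
We divide by the unit $P_\varnothing$ of $\mathbb Z[[q]]$ and argue in the same way for $V$. This yields
\begin{align*}
\chi(\varphi(S);j_*\Q_U)&=\sum_I\prod_{i\in I}\bigl([a_i]\inv-1\bigr)\cdot\chi(S;M_I),\\
\chi(\psi(S);j_*\Q_V)&=\sum_I\prod_{i\in I}\bigl([b_i]\inv-1\bigr)\cdot\chi(S;M'_I).
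\end{align*}

We compare the sums term by term. The points at which the resolution is crepant form an open set $O\supset S$ with $O\cap Z_U=O\cap Z_V$. So $M_I|_O\simeq M_I'|_O$, and $\chi(S;M_I)=\chi(S;M_I')$. If some $E_i$ with $i\in I$ misses $O$, both of these vanish. Otherwise $a_i=b_i$ for all $i\in I$. Indeed, an irreducible divisor meeting $O$ either misses both $Z_U$ and $Z_V$, or meets $O\cap Z_U$, where the relative canonical divisors agree. The two sums are therefore equal. Taking the coefficient of $u^k$ proves the assertion for $j_*$.

The functors $j_!$ and $\phi_{f-c}\,j_*$ are also additive, and they commute with shifts, proper direct images and restriction to open sets. The same argument therefore proves the other assertions. In (2), the group $G$ is formed from perverse sheaves and Tate twists are ignored.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:general} and \ref{thm:main}}
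\begin{proof}[Proof of Theorem~\ref{thm:general}]
Propositions~\ref{prop:phase} and~\ref{prop:local} give
\begin{equation}\label{eq:chain}
\rH^k(U,f)\simeq\Pi\cH^k(\varphi(S);j_*\Q_U)\simeq\Pi\cH^k(\psi(S);j_*\Q_V).
\end{equation}
The last term is a subquotient of $\rH^k(V,g)$. If $\psi(S)\supset\Sigma(g)$, it is isomorphic to $\rH^k(V,g)$ by Proposition~\ref{prop:phase}. For compact supports, replace $j_*$ by $j_!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:proper}, \ref{lem:translate} and~\ref{lem:same}, we may replace $U$, $V$ and $Z$ by $\tilde U$, $\tilde V$ and $Z^\circ$. Then $\cH^kg_*\Q_V$ is semisimple, so each of its subquotients is isomorphic to a direct summand. Now (1) follows from \eqref{eq:chain} with $S=S_f$, together with (E2). For (2), apply Theorem~\ref{thm:general} with $S=S_f\cup S_g$.

For (3), apply Proposition~\ref{prop:local}(2) with $S=S_f$. The support of $\phi_{f-c}\Q_U$ is closed and contained in $\varphi(S_f)$. The left side is therefore the skyscraper sheaf at $c$ with stalk $\mathbb H^k(f\inv(c),\phi_{f-c}\Q_U)$.

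The complex $\phi_{g-c}\Q_V$ is a direct sum of complexes supported at the critical points $y$ over $c$, of total dimension $m_y$. The summand at $y$ contributes fully to the right side if $y\in\psi(S_f)$, and contributes nothing otherwise. Summing over $k$ and $c$, we obtain from (E3) that
$$\sum_k\dim\rH^k_{\dR}(U,f)=\sum_{y\in\Crit(g)\cap\psi(S_f)}m_y,\qquad\sum_k\dim\rH^k_{\dR}(V,g)=\sum_{y\in\Crit(g)}m_y.$$
This proves the formula. If the irregular Hodge numbers agree, it follows that $\Crit(g)\subset\psi(S_f)$. Then $S_g\subset S_f$, so $\mu$ is crepant along $S_g$. The converse is (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
\begin{proof}[Proof of part \textup{(1)}]
We again pass to the proper models. By the relative hard Lefschetz theorem, $\cH^{n-i}f_*\Q_U\simeq\cH^{n+i}f_*\Q_U(i)$, and similarly for $g$. So we may assume $k\leq3$.

The open set $O=U\setminus\varphi(|\Delta|)$ contains $\Crit(f)$. By Proposition~\ref{prop:phase}, the restriction $\rH^k(U,f)\to\rH^k(O,f)$ is injective. Let $O_0\subset O$ be the largest open set over which $\varphi$ is an isomorphism, and let $i$ be the inclusion of $O\setminus O_0$. This complement has codimension at least two, so $i^!\Q_O$ lies in ordinary degrees at least four. Its direct image on $\A^1$ lies in ordinary degrees at least four, hence also in perverse degrees at least four. It follows that $\rH^k(U,f)\to\rH^k(O_0,f)$ is injective.

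On $\varphi\inv(O_0)$ we have $K_{Z/V}=K_{Z/U}=0$. There $\psi$ is \'etale and birational, so it embeds $O_0$ as an open subset of $V$. The images of $\cH^kf_*\Q_U$ and $\cH^kg_*\Q_V$ in $M=\cH^k(f|_{O_0})_*\Q_{O_0}$ both equal $W_kM$. Indeed, they are pure of weight $k$, and the localization sequences show that the cokernels have weights at least $k+1$.

Hence $\rH^k(U,f)\simeq\Pi W_kM$. By semisimplicity, $W_kM$ is isomorphic to a direct summand of $\cH^kg_*\Q_V$.
\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
It suffices to find a four-dimensional example whose twisted de Rham cohomology is concentrated in degree four, with
\begin{equation}\label{eq:dims}
\dim\rH^4_{\dR}(U,f)=2,\qquad\dim\rH^4_{\dR}(V,g)=1.
\end{equation}
Its product with an abelian variety of dimension $n-4$ then has dimensions $2\binom{2n-8}{k-4}$ and $\binom{2n-8}{k-4}$ in degree $k$.

\medskip\noindent\textit{The two models.}
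Let $N=\{v\in\mathbb Z^4\mid v_1+v_2+v_3\text{ is even}\}$. Let $x_1,\dots,x_4$ be the characters of the associated torus given by the four coordinates. Both potentials are
$$f=g=x_1+x_2+x_3+x_4.$$
Consider the vectors
\begin{gather*}
e_1=(2,0,0,0),\quad e_2=(0,2,0,0),\quad e_3=(0,0,2,0),\quad e_4=(0,0,0,1),\\
u_1=(0,1,1,0),\quad u_2=(1,0,1,0),\quad u_3=(1,1,0,0),\quad w=u_1+u_3=u_2+e_2,
\end{gather*}
and write $v'=v+e_4$. Define toric varieties $U$ and $V$ by star subdividing the positive orthant at the following vectors, in the order given:
$$U:\ u_1,\,u_2,\,u_3,\,e_1+u_3,\,w,\,e_1',\,e_2';\qquad V:\ u_2,\,u_1,\,u_3,\,e_2',\,u_3',\,e_1',\,w.$$
After three steps, each maximal cone is spanned by $e_4$ and one of the triples
$$U:\ e_3u_1u_2,\ e_1u_1u_2,\ e_1u_1u_3,\ e_2u_1u_3;\qquad V:\ e_3u_1u_2,\ e_2u_1u_2,\ e_2u_2u_3,\ e_1u_2u_3.$$
These cones have determinant $\pm2$, so they are smooth for $N$. Every later step blows up a smooth invariant surface. Thus $U$ and $V$ are smooth.

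To compactify $U$, perform the same subdivisions on the fan of $\PP^4$, taken with the lattice $N$, and resolve the cones outside the orthant. This gives a smooth projective toric variety $X\to\PP^4$ in which $U$ is the inverse image of $\A^4$. Let $D_X$ be the pullback of the hyperplane at infinity. Each orbit in $|D_X|$ maps submersively onto an orbit at infinity of $\PP^4$, and the hyperplane $x_1+\dots+x_4=0$ is transversal to all such orbits. So $(X,D_X,f)$ is a pair with a non-degenerate function. We construct $(Y,D_Y,g)$ likewise, and let $\mu$ be the identity of the torus.

\medskip\noindent\textit{The cohomology.}
After five steps for $U$, and after three steps for $V$, the variety is a product $R\times\A^1$ with $x_4$ as the last coordinate. Replacing $x_4$ by $f$ shows that at this stage there are no critical points and the twisted cohomology vanishes. The remaining centres are as follows.
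\begin{center}
\begin{tabular}{cccccc}
model & new ray & cone & adjacent rays & centre & restriction of $f$\\ \hline
$U$ & $e_1'$ & $\langle e_1,e_4\rangle$ & $u_2,\ u_1,\ e_1+u_3$ & $\Bl_0\A^2$ & $x_2+x_3$\\
$U$ & $e_2'$ & $\langle e_2,e_4\rangle$ & $u_1,\ w,\ u_3$ & $\Bl_0\A^2$ & $x_1+x_3$\\ \hline
$V$ & $e_2'$ & $\langle e_2,e_4\rangle$ & $u_1,\ u_2,\ u_3$ & $\Bl_0\A^2$ & $x_1+x_3$\\
$V$ & $u_3'$ & $\langle u_3,e_4\rangle$ & $e_2',\ u_2,\ e_1$ & $\PP^1\times\A^1$ & $x_3$\\
$V$ & $e_1'$ & $\langle e_1,e_4\rangle$ & $u_2,\ u_3'$ & $\A^2$ & $x_2+x_3$\\
$V$ & $w$ & $\langle u_2,e_2\rangle$ & $u_1,\ e_2',\ u_3$ & $\PP^1\times\A^1$ & $x_4$
\end{tabular}
\end{center}
In each row, the characters in the last column are the coordinates of $\A^2$ or $\A^1$. Blowing up a centre $C$ of codimension two adds $\rH^{k-2}(C,f)(-1)$ to $\rH^k$. The centres $\A^2$ and $\PP^1\times\A^1$ have no twisted cohomology. By the same blow-up formula, that of $\Bl_0\A^2$ is one-dimensional and lies in degree two. This proves \eqref{eq:dims}.

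\medskip\noindent\textit{The critical points on $U$.}
The two centres for $U$ are disjoint. A point of the blow-up, given by $p\in C$ and a normal direction $\nu$, is critical exactly when $\mathrm df$ vanishes on $T_pC+\C\nu$.

On the first centre, $x_2+x_3$ has a single critical point $p$. It lies in the orbit of $\langle e_1,e_4,u_1\rangle$ and satisfies $x_2/x_3=-1$. On $R\times\A^1$, both $x_1$ and $x_3(1+x_2/x_3)$ vanish to order at least two at $p$. So $\mathrm df=\mathrm dx_4$ at $p$, and the only critical point over $p$ lies on the strict transform of $\{x_4=0\}$. The second centre is treated in the same way. Hence $\Crit(f)$ consists of two points, lying in the orbits of
$$\tau_1=\langle u_1,e_1',e_4\rangle\qquad\text{and}\qquad\tau_2=\langle w,e_2',e_4\rangle.$$

\medskip\noindent\textit{Crepancy.}
Let $A_U$ be the function on the orthant that is linear on the cones of $U$ and equals $1$ on their primitive ray generators. Define $A_V$ similarly. On a common toric resolution, the coefficient of $\Delta$ along the divisor of a primitive vector $v$ in the orthant is $A_V(v)-A_U(v)$. This divisor meets the inverse image of the affine chart of $\tau_i$ only if $v\in\tau_i$. So it suffices to show that $A_U=A_V$ on $\tau_1\cup\tau_2$.

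The fan of $V$ contains the cones
$$\langle u_1,u_2,e_2',e_4\rangle,\quad\langle u_2,e_2',u_3',e_4\rangle,\quad\langle u_2,u_3',e_1',e_4\rangle,\quad\langle w,u_2,e_2'\rangle.$$
The relations $2u_1+e_1'=2u_2+e_2'$ and $u_1+e_1'=u_2+u_3'$ show that the first three cover $\tau_1$. The relation $w+e_4=u_2+e_2'$ shows that the first and the last cover $\tau_2$. The linear form $v\mapsto v_3+v_4$ equals $1$ on all generators of these four cones and of $\tau_1,\tau_2$. It therefore agrees with both $A_U$ and $A_V$ on $\tau_1\cup\tau_2$.
\end{proof}

\subsection{Applications}
We first record the case in which the birational map is an isomorphism near the critical locus.

\begin{cor}\label{cor:germ}
Let $(X,D_X,f)$ be a pair with a non-degenerate function, and let $O\subset X\setminus|D_X|$ be an open set containing $\Crit(f)$. Then
$$\rH^k(X\setminus|D_X|,f)\simeq\im\bigl(\rH^k_c(O,f)\to\rH^k(O,f)\bigr).$$
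In particular, if the critical points are isolated, the irregular Hodge numbers depend only on the semilocal ring of $X$ at $\Crit(f)$, viewed as a $\C[f]$-algebra.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:phase} and \eqref{eq:image} on the proper model. An isomorphism of semilocal algebras extends to an isomorphism of open neighbourhoods over $\A^1$.
\end{proof}

For example, let $g=\mu^*f$ be Laurent polynomials related by a birational automorphism $\mu$ of the torus. Suppose that they extend to pairs with non-degenerate functions whose critical points all lie in the open sets identified by $\mu$. Then these pairs have the same irregular Hodge numbers. In contrast with the application to mutations in \cite{Qin}, the map need not preserve the logarithmic volume form, and the pairs need not be log Calabi--Yau.

We turn to Theorem~\ref{thm:minimal}. From now on, $U$ and $V$ are smooth and projective over $\A^1$, and $Z$ is a common resolution on which $K_{Z/U}+K_{Z/V}$ has simple normal crossing support. Put
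$$B=K_{Z/U}-K_{Z/V}=\psi^*K_V-\varphi^*K_U.$$
The next lemma is a pointwise form of the usual argument that birational minimal models are $K$-equivalent; compare \cite{Wan,Ito}.

\begin{lem}\label{lem:negativity}
Let $y\in V$. If $\varphi^*K_U\cdot C\geq0$ for every rational curve $C\subset\psi\inv(y)$, then $B$ is effective near $\psi\inv(y)$.
\end{lem}
\begin{proof}
Suppose that a component of $B$ with negative coefficient meets $\psi\inv(y)$. In normal crossing coordinates at a point of the intersection, choose a monomial arc $\gamma\colon(\C,0)\to Z$ with high contact with this component. We can arrange that $\gamma(u)\notin|K_{Z/U}+K_{Z/V}|$ for $u\neq0$ and that $\operatorname{ord}_\gamma B<0$.

The set $T=\psi(|K_{Z/V}|)$ has codimension at least two, and $\psi$ is an isomorphism over its complement. In analytic coordinates at $y$, define $\sigma(u,v)=\psi(\gamma(u))+v\xi$, where $\xi\in\C^n$. The set of triples $(u,v,\xi)$ with $v\neq0$ and $\sigma(u,v)\in T$ has dimension at most $n$. So we can choose $\xi$ such that the germ of $\sigma\inv(T)$ at the origin is a point.

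After blowing up points over the origin, $\sigma$ lifts to a holomorphic map $\tilde\sigma$ from a smooth surface to $Z$. The exceptional curves map to points or to rational curves in $\psi\inv(y)$. Hence $\tilde\sigma^*B$ has non-positive degree on each of them. It is effective away from them, because there $\tilde\sigma$ avoids $|K_{Z/V}|$. Their intersection matrix is negative definite, so $\tilde\sigma^*B$ is effective. Restricting to the strict transform of $\{v=0\}$ gives $\operatorname{ord}_\gamma B\geq0$, a contradiction.
\end{proof}

The second lemma transports critical points from $U$ to $V$. Its proof adapts the standard argument that Fourier--Mukai equivalences preserve regularity; see, for example, \cite{DLM}.

\begin{lem}\label{lem:incidence}
Let $p\in\Crit(f)$. If $B$ is effective near $\varphi\inv(p)$, then $\psi(\varphi\inv(p))$ contains a critical point of $g$.
\end{lem}
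\begin{proof}
This is clear if $f$ is constant, so assume that it is not. Suppose that the conclusion fails. Since $\varphi$ is proper, there is an open set $O\ni p$ such that $B$ is effective on $\varphi\inv(O)$ and $g$ is smooth along $\psi(\varphi\inv(O))$.

Use a subscript $c$ for scheme-theoretic fibres over $c=f(p)$. The varieties $U$, $V$ and $Z$ are flat over $\A^1$. By base change, $\varphi_c$ and $\psi_c$ have finite Tor-dimension, with relative dualizing sheaves $\omega_\varphi=\cO(K_{Z/U})|_{Z_c}$ and $\omega_\psi=\cO(K_{Z/V})|_{Z_c}$. By Grothendieck duality, the functor $\Phi=\psi_{c*}\varphi_c^*$ between bounded derived categories of coherent sheaves has right and left adjoints
$$\Phi^R=\varphi_{c*}(\psi_c^*(-)\otimes\omega_\psi),\qquad\Phi^L=\varphi_{c*}(\psi_c^*(-)\otimes\omega_\varphi).$$
Over $O$, the effective divisor $B$ gives a map $\omega_\psi\to\omega_\varphi$. Composing with the unit and counit, we obtain a map natural in $M$:
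$$\eta_M\colon M|_O\to(\Phi^R\Phi M)|_O\to(\Phi^L\Phi M)|_O\to M|_O.$$

The morphism $\varphi$ is an isomorphism over a neighbourhood of a general point of any component of $U_c\cap O$. At the corresponding point of $Z$ we have $0\leq K_{Z/V}\leq K_{Z/U}=0$. By Zariski's main theorem, $\psi$ is an isomorphism over a neighbourhood of its image. Thus, on a dense open subset of $U_c\cap O$, the fibre is smooth and $\eta$ is the identity. The Cartier divisor $U_c\cap O$ is then reduced, so $\eta_{\cO}$ is the identity.

Naturality for the surjection $\cO\to\C_p$ shows that $\eta_{\C_p}$ is the identity. Hence $\C_p$ is a direct summand of $(\Phi^R\Phi\C_p)|_O$.

The complex $\Phi\C_p$ is supported on $\psi(\varphi\inv(p))$, where $V_c$ is smooth, so it is perfect. The functor $\Phi^R$ preserves perfect complexes, since $\varphi_c$ is proper of finite Tor-dimension. So $\C_p$ is perfect on $U_c$, and $U_c$ is regular at $p$. This contradicts $p\in\Crit(f)$.
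\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Pass to the proper models, so that $B=-\Delta$. Let $p\in\Crit(f)$, and let $S$ be the smallest saturated subset containing $\varphi\inv(p)$. It lies in a single fibre of $F$.

The fibres of a projective birational morphism of smooth varieties are rationally chain connected \cite{HM}. So any two points of $S$ are joined by a chain of rational curves in $S$. Critical minimality of the first pair and Lemma~\ref{lem:proper} give $\varphi^*K_U\cdot C\geq0$ for every rational curve $C\subset S$. By Lemma~\ref{lem:negativity}, $B$ is effective near $S$.

By Lemma~\ref{lem:incidence}, $S$ contains the fibre of $\psi$ over a critical point of $g$. We may therefore exchange the two pairs in the preceding argument, and $-B$ is also effective near $S$. So $S\cap|B|=\varnothing$.

Taking the union over all $p$ shows that the birational map is crepant along $S_f$. By symmetry it is crepant along $S_g$, and Theorem~\ref{thm:main}(2) applies.
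\end{proof}

\end{document}
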